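\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand\C{\mathcal C}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\Y{\mathcal Y}
\newcommand\ZC{\mathcal Z(\mathcal C)}
\newcommand\Rex{\mathcal{R}ex}
\newcommand\RexC{\Rex_\C(\M,\N)}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Nat{\mathrm{Nat}}
\newcommand\iHom{\underline{\mathrm{Hom}}}
\newcommand\icHom{\underline{\mathrm{coHom}}}
\newcommand\iNat{\underline{\mathrm{Nat}}}
\newcommand\icNat{\underline{\mathrm{coNat}}}
\newcommand\Id{\mathrm{Id}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\newcommand\one{\mathbf 1}
\newcommand\Se{\mathrm S}
\newcommand\Na{\mathrm N}
\newcommand\eps{\varepsilon}
\newcommand\vv{{\vee\vee}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
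\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of the end formula\\[5pt] for internal natural transformations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 2em

\noindent{\sc Abstract}\\[3pt]
Let $\M$ and $\N$ be finite module categories over a finite tensor category $\C$.
A theorem of Fuchs and Schweigert describes the internal Homs of the $\ZC$-module
$\RexC$ as ends, and its internal coHoms as coends. We give a short proof. The
half-braiding on the end is the unique solution of the equation which says that
evaluation is a module natural transformation, and its properties follow from this
uniqueness. For exact $\M$ and $\N$ we then deduce that $\RexC$ is exact over $\ZC$
and determine its relative Serre functor, without using a pivotal structure.

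\section{Introduction}

Much of the structure of a finite tensor category $\C$ is visible in its module
categories and in the functors between them. The Drinfeld center $\ZC$ acts on the
category $\RexC$ of right exact module functors between finite $\C$-modules. Two such
functors $F$ and $G$ therefore have an internal Hom $\iNat(F,G)\in\ZC$, called by Fuchs
and Schweigert \cite{FS} the object of \emph{internal natural transformations}. For
$F=G=\Id_\M$ this is the full center of $\M$ \cite{Da}; for the semisimple case see also
\cite{DKR}.

The main theorem of \cite{FS}, Theorem 18 there,\footnote{All references to \cite{FS}
are to the preprint of August 2020. The journal version is numbered differently.}
computes this object and its dual counterpart:
\begin{equation}\label{eq:main}
\begin{aligned}
 \iNat(F,G)&=\int_{m\in\M}\iHom_\N(F(m),G(m))\,,\\
 \icNat(F,G)&=\int^{m\in\M}\icHom_\N(F(m),G(m))\,.
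\end{aligned}
\end{equation}
The right hand sides are at first only objects of $\C$. One has to give them
half-braidings and to show that they have the required universal properties in $\ZC$.

In \cite{FS} the internal Hom is made into a bimodule functor, ends of bimodule functors
are shown to be comodules over the central comonad, and the resulting half-braiding is
then compared with the module constraints of $F$ and $G$. A more economical route is due
to Shimizu \cite[Sect.\,3]{Sh1}, who treats $F=\Id_\M$; see \cite[Sect.\,3.2]{FGSW} for a
recent account. He identifies the end with the right adjoint of the action functor
$\C\to\Rex(\M,\M)$, equips this adjoint with the structure of a bimodule functor, and
applies the 2-functor of taking centers. A separate computation \cite[App.\,A]{Sh1}
expresses this structure in terms of the end. For exact module categories, Jaklitsch and
Yadav \cite{JY} reduce the case of general $F$ to Shimizu's adjunction. To our knowledge,
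ends of this kind also occur in the work of Kong, Yuan and Zheng \cite{KYZ}.

Our proof, given in Theorem \ref{thm:main}, keeps Shimizu's observation that the end $E$
represents the functor $c\mapsto\Nat(c.F,G)$. It thus comes with a universal natural
transformation $\eps\colon E.F\to G$. The requirement that $\eps$ be a \emph{module}
natural transformation reads
\begin{equation}\label{eq:intro}
 (x.\eps)\circ(\sigma_x.F)\circ(E.\phi^F_x)=\phi^G_x\circ(\eps.x)\,,
\end{equation}
with $\phi^F$ and $\phi^G$ the module constraints. We read this as an equation for an
unknown morphism $\sigma_x\colon E\otimes x\to x\otimes E$. It has exactly one solution,
because by rigidity $x.\eps$ is universal as well. The hexagon identity and the universal
property in $\ZC$ then take one short calculation each. No bimodule functor, central
comonad or 2-functor has to be constructed, and since \eqref{eq:intro} already describes
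the half-braiding in components, no comparison with the end remains to be made. The idea of
transporting structure to a right adjoint by way of its counit is classical; it is Kelly's
doctrinal adjunction \cite{Ke}.

For exact $\M$ and $\N$ and pivotal $\C$, it is further shown in \cite[Thm.\,36]{FS} that
$\RexC$ is exact over $\ZC$, and its relative Serre functor is computed. Pivotality was
removed in \cite{JY} by studying pullbacks along tensor functors that preserve projective
objects. We obtain exactness in Theorem \ref{thm:exact} from \eqref{eq:main} and an
elementary fact about bimodules, following the strategy used for $F=\Id_\M$ in
\cite[Thm.\,3.4]{Sh1}. The Serre functor is found in Theorem \ref{thm:serre}. We claim no
novelty for these statements, and we use no result of \cite{FS} in proving them. The
corollaries on pivotality that are drawn in \cite{FS} need a different hypothesis, as in
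\cite{Ya,JY}; we prove them in that form and give a counterexample to the original one.

\medskip

The plan of the paper is as follows. Section \ref{sec:back} fixes conventions.
Section \ref{sec:end} contains the complete proof of \eqref{eq:main}. The remaining
sections are consequences: Section \ref{sec:exact} deals with exactness and the Serre
functor, and Section \ref{sec:piv} with pivotality.

\section{Background}\label{sec:back}

We work over an algebraically closed field $\Bbbk$ and use the terminology of \cite{EGNO}.
Functors are linear. Monoidal categories and their left modules are taken to be strict,
and actions are written as dots.

\paragraph{Dualities.}
The right dual of $a\in\C$ comes with $\ev_a\colon a^\vee\otimes a\to\one$ and
$\coev_a\colon\one\to a\otimes a^\vee$. The left dual ${}^\vee a$ satisfies
$({}^\vee a)^\vee=a$. On a left module, $a^\vee.-$ is left adjoint to $a.-$; on a right
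module, $-.a$ is left adjoint to $-.a^\vee$.

\paragraph{Finite categories.}
A left exact contravariant functor from a finite category to finite-dimensional vector
spaces is representable \cite[Cor.\,1.10]{DSS}. For finite-dimensional algebras $A$ and $B$,
the Eilenberg-Watts theorem identifies the category of right exact functors from $A$-mod to
$B$-mod with that of finite-dimensional $B$-$A$-bimodules. In particular $\Rex(\M,\N)$ is
finite if $\M$ and $\N$ are.

\paragraph{Module functors and half-braidings.}
For $\C$-modules $\M$ and $\N$ we let $\C$ act from both sides on functors
$K\colon\M\to\N$, by $(x.K.y)(m):=x.K(y.m)$. A module functor is then a functor $F$ with a
natural family $\phi^F_x\colon F.x\to x.F$ such that
\begin{equation}\label{eq:hex}
 \phi^F_\one=\id\qquad\text{and}\qquad
 \phi^F_{x\otimes y}=(x.\phi^F_y)\circ(\phi^F_x.y)\,.
\end{equation}
A natural transformation $\eta\colon F\to G$ is a module natural transformation iff
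$\phi^G_x\circ(\eta.x)=(x.\eta)\circ\phi^F_x$ for all $x$. The same formulas, for objects
and morphisms of $\C$, define half-braidings $\beta_x\colon c\otimes x\to x\otimes c$ and the
morphisms of $\ZC$. In both cases invertibility is automatic: naturality for $\ev_a$ and
$\coev_a$, together with \eqref{eq:hex} and the zigzag identities, gives
\begin{equation}\label{eq:inv}
 (\phi_{a^\vee})^{-1}=(\ev_a.F.a^\vee)\circ(a^\vee.\phi_a.a^\vee)\circ(a^\vee.F.\coev_a)
\end{equation}
(compare \cite[Lemma\,2.10]{DSS}). An object $z=(c,\beta)$ of $\ZC$ acts on a module functor
$F$ by
\begin{equation}\label{eq:action}
 z.F:=c.F\qquad\text{with}\qquad \phi^{z.F}_x:=(\beta_x.F)\circ(c.\phi^F_x)\,.
\end{equation}

\paragraph{Internal Homs.}
The internal Hom and coHom of a $\C$-module $\N$ are defined by natural isomorphisms
\begin{equation}
\begin{aligned}
 \Hom_\C(c,\iHom(n,n'))&\cong\Hom_\N(c.n,n')\,,\\
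 \Hom_\C(\icHom(n,n'),c)&\cong\Hom_\N(n',c.n)\,.
\end{aligned}
\end{equation}
They exist if $\C$ and $\N$ are finite. Those of the $\ZC$-module $\RexC$ are denoted by
$\iNat$ and $\icNat$.

\section{Internal natural transformations as an end}\label{sec:end}

\subsection{Universal pairs}

We first disregard module structures on functors. The symbol $\Nat$ always refers to
ordinary natural transformations.

\begin{defi}
Let $F,K\colon\M\to\N$ be functors between $\C$-modules. An object $E\in\C$ together with
a natural transformation $\eps\colon E.F\to K$ is a \emph{universal pair} if for every
$c\in\C$ the map
\begin{equation}\label{eq:univ}
 \Hom_\C(c,E)\to\Nat(c.F,K)\,,\qquad f\mapsto\eps\circ(f.F)
\end{equation}
is bijective. We then write $E=[F,K]$.
\end{defi}

\begin{lem}\label{lem:univ}
Let $\C$ be rigid, and assume that $\N$ has internal Homs.
\begin{itemize}
\item[\rm(i)] A pair $(E,\eps)$ is universal iff the morphisms
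$j_m\colon E\to\iHom(F(m),K(m))$ that are adjoint to the components $\eps_m$ exhibit $E$ as
the end $\int_m\iHom(F(m),K(m))$.
\item[\rm(ii)] If $(E,\eps)$ is universal, then so is $(x\otimes E,\,x.\eps)$ for every $x\in\C$.
\item[\rm(iii)] If $\C$, $\M$ and $\N$ are finite and $F$ and $K$ are right exact, then a
universal pair exists.
\end{itemize}
\end{lem}

\begin{proof}
(i) A family $c.F(m)\to K(m)$ is natural iff the adjoint family $c\to\iHom(F(m),K(m))$ is
dinatural, and $\eps\circ(f.F)$ is adjoint to $(j_m\circ f)_m$.
\\
(ii) The map $f\mapsto(x.\eps)\circ(f.F)$ is the composite of the bijections
\[
 \Hom_\C(c,x\otimes E)\cong\Hom_\C(x^\vee\otimes c,E)\cong\Nat(x^\vee.c.F,K)\cong\Nat(c.F,x.K)\,.
\]
(iii) The functor $c\mapsto\Nat(c.F,K)$ has finite-dimensional values. It is left exact
because the action is right exact in $c$. Hence it is representable.
\end{proof}

\subsection{The half-braiding}

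\begin{thm}\label{thm:main}
Let $\M$ and $\N$ be finite modules over a finite tensor category $\C$, and let
$F,G\in\RexC$.
\begin{itemize}
\item[\rm(i)] The end $E=\int_m\iHom(F(m),G(m))$ exists. It has a unique half-braiding
$\sigma$ for which $\eps\colon E.F\to G$ is a module natural transformation. For every
$z\in\ZC$ the map \eqref{eq:univ} restricts to a bijection
\begin{equation}\label{eq:adj}
 \Hom_{\ZC}\big(z,(E,\sigma)\big)\cong\Hom_{\RexC}(z.F,G)\,.
\end{equation}
Thus $(E,\sigma)=\iNat(F,G)$.
\item[\rm(ii)] Dually, the coend $E'=\int^m\icHom(F(m),G(m))$ exists and has a unique
half-braiding for which the canonical transformation $G\to E'.F$ is a module natural
transformation. With this half-braiding, $E'=\icNat(F,G)$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Lemma \ref{lem:univ} the end exists and is part of a universal pair $(E,\eps)$.
For a morphism $s\colon c\otimes x\to x\otimes E$ put
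\[
 \langle s\rangle:=(x.\eps)\circ(s.F)\circ(c.\phi^F_x):\quad c.F.x\to x.G\,.
\]
Since $\phi^F_x$ is invertible, Lemma \ref{lem:univ}(ii) shows that
$s\mapsto\langle s\rangle$ is a bijection onto $\Nat(c.F.x,x.G)$. So there is exactly one
$\sigma_x\colon E\otimes x\to x\otimes E$ with
\begin{equation}\label{eq:sigma}
 \langle\sigma_x\rangle=\phi^G_x\circ(\eps.x)\,.
\end{equation}
By \eqref{eq:action}, this equation is the condition for $\eps$ to be a module natural
transformation. We have $\sigma_\one=\id$, and $\sigma_x$ is natural in $x$ because
$\phi^F_x$ and $\phi^G_x$ are. Using \eqref{eq:hex} for $F$, then \eqref{eq:sigma} twice, and
then \eqref{eq:hex} for $G$, we get
\begin{align*}
 \big\langle(x\otimes\sigma_y)\circ(\sigma_x\otimes y)\big\rangle
 &=(x.\langle\sigma_y\rangle)\circ(\sigma_x.F.y)\circ(E.\phi^F_x.y)\\
 &=(x.\phi^G_y)\circ(\langle\sigma_x\rangle.y)
 =(x.\phi^G_y)\circ(\phi^G_x.y)\circ(\eps.x.y)=\langle\sigma_{x\otimes y}\rangle\,.
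\end{align*}
Hence $\sigma$ is a half-braiding.

Now let $z=(c,\beta)\in\ZC$, let $f\colon c\to E$ be a morphism in $\C$, and put
$\eta:=\eps\circ(f.F)$. By \eqref{eq:sigma} and \eqref{eq:action}, respectively,
\[
 \big\langle\sigma_x\circ(f\otimes x)\big\rangle=\phi^G_x\circ(\eta.x)
 \qquad\text{and}\qquad
 \big\langle(x\otimes f)\circ\beta_x\big\rangle=(x.\eta)\circ\phi^{z.F}_x\,.
\]
The left hand sides agree for all $x$ iff $f$ is a morphism in $\ZC$. The right hand sides
agree for all $x$ iff $\eta$ is a module natural transformation. This proves \eqref{eq:adj}.

\smallskip\noindent
(ii) Finiteness and right exactness entered the proof of (i) only through the existence of a
universal pair. We may thus apply it to the modules $\M^{\rm opp}$ and $\N^{\rm opp}$ over
the rigid category $\C^{\rm opp}$, with module constraints and half-braidings inverted.
The internal Hom of $\N^{\rm opp}$ is the internal coHom of $\N$, and ends become coends.
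A universal pair exists in this setting because
\[
 \Nat(G,c.F)\cong\Nat(c^\vee.G,F)\cong\Hom_\C(c^\vee,[G,F])\cong\Hom_\C({}^\vee[G,F],c)
\]
naturally in $c$.
\end{proof}

\begin{rem}
Our half-braiding is the one used in \cite{FS}. The latter is specified
\cite[Lemma\,13]{FS} by requiring that its mate $\hat\delta_x\colon E\to x\otimes E\otimes x^\vee$,
followed by $x\otimes j_m\otimes x^\vee$, equals $j_{x.m}$ followed by the canonical isomorphism
\[
 \iHom(F(x.m),G(x.m))\cong x\otimes\iHom(F(m),G(m))\otimes x^\vee .
\]
Under adjunction these two morphisms become $(x.\eps_m)\circ(\sigma_x.F(m))$ and
$\phi^G_{x,m}\circ\eps_{x.m}\circ(E.\phi^F_{x,m})^{-1}$. Their equality is the component
of \eqref{eq:sigma} at $m$. The half-braidings on the coend agree as well, since both are
obtained by passing to opposite categories.
\end{rem}

\section{Exactness and the relative Serre functor}\label{sec:exact}

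From now on $\C$ is a finite tensor category and $\M$ and $\N$ are \emph{exact} $\C$-modules,
i.e.\ acting with a projective object of $\C$ always yields a projective object. Every module
functor out of an exact module is exact \cite[Prop.\,3.11]{EO}.

\subsection{Exactness}

The following criterion is known \cite{AR}, \cite[Lemma\,2.5]{Sh2}; we include a proof.

\begin{lem}\label{lem:proj}
An exact functor $K\colon\M\to\N$ all of whose values are projective is a projective object
of $\Rex(\M,\N)$.
\end{lem}

\begin{proof}
Write $\M=A$-mod, $\N=B$-mod and $K=W\otimes_A-$, and take a projective cover
$0\to W'\to P\to W\to0$ of bimodules. For any $A$-module $s$, the sequence
\[
 0\to W'\otimes_As\to P\otimes_As\to W\otimes_As\to0
\]
is exact because $K$ is exact, and it splits because $K(s)$ is projective. By adjunction,
for any $B$-module $t$ every bimodule map $W'\to\Hom_\Bbbk(s,t)$ thus extends to $P$.
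As $\Bbbk$ is algebraically closed, each simple bimodule has the form $\Hom_\Bbbk(s,t)$.
But a map from $P$ to a simple bimodule vanishes on $W'\subseteq\mathrm{rad}\,P$. So $W'$ has
no simple quotient, and $W'=0$.
\end{proof}

\begin{thm}\label{thm:exact}
For every exact functor $H\colon\M\to\N$ the functor $[H,-]\colon\Rex(\M,\N)\to\C$ is exact.
The $\ZC$-module $\RexC$ is exact.
\end{thm}

\begin{proof}
For projective $p\in\C$ the functor $p.H$ is exact and has projective values. By
Lemma \ref{lem:proj}, $\Hom_\C(p,[H,-])\cong\Nat(p.H,-)$ is exact. Taking for $p$ a
projective generator gives the first claim.

Any $F\in\RexC$ is exact, and cokernels in $\RexC$ and in $\Rex(\M,\N)$ are both computed
pointwise. By Theorem \ref{thm:main} and the first claim, $\iNat(F,-)$ therefore preserves
epimorphisms. For projective $z\in\ZC$, so does
$\Hom(z.F,-)\cong\Hom_{\ZC}(z,\iNat(F,-))$. Hence $z.F$ is projective.
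\end{proof}

\subsection{The relative Serre functor}

We recall two functors from \cite{FSS}. The right relative Serre functor $\Se=\Se_\Y$ of an
exact $\C$-module $\Y$ is an autoequivalence with $\iHom(y,y')^\vee\cong\iHom(y',\Se y)$.
By the canonical isomorphisms
\begin{equation}\label{eq:AB}
 b\otimes\iHom(y,y')\cong\iHom(y,b.y')\qquad\text{and}\qquad
 \iHom(a.y,y')\cong\iHom(y,y')\otimes a^\vee ,
\end{equation}
it is equivalently characterized by
\begin{equation}\label{eq:serre}
 \Hom_\C(\iHom(y,y'),\one)\cong\Hom_\Y(y',\Se y)\,.
\end{equation}
Its twisted module structure $\Se(a.y)\cong b.\Se y$, with $b:=a^\vv$, is induced by
\begin{equation}\label{eq:L}
\begin{aligned}
 \Hom(y',\Se(a.y))&\cong\Hom(\iHom(y,y')\otimes a^\vee,\one)\cong\Hom(\iHom(y,y'),b)\\
 &\cong\Hom(\iHom(y,b^\vee.y'),\one)\cong\Hom(b^\vee.y',\Se y)\cong\Hom(y',b.\Se y)\,.
\end{aligned}
\end{equation}
The Nakayama functor $\Na=\Na_\M$ is the right exact endofunctor with
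$\Hom(q,-)\cong\Hom(-,\Na q)^*$, naturally in projective $q\in\M$. Its twisted module
structure $\Na(a^\vv.m)\cong a.\Na m$ is induced on projective objects by
\begin{equation}\label{eq:N}
 \Hom(a^\vv.q,-)\cong\Hom(q,a^\vee.-)\cong\Hom(a^\vee.-,\Na q)^*\cong\Hom(-,a.\Na q)^*.
\end{equation}
The two twists are opposite, so $\Se_\N\circ F\circ\Na_\M$ is an ordinary module functor
whenever $F$ is.

Now $[-,-]$ is the internal Hom of the left $\C$-module $\Rex(\M,\N)$. For exact $H$, the
functor $K\mapsto\Hom_\C([H,K],\one)$ is left exact by Theorem \ref{thm:exact}. Let
$\widetilde H$ represent it, and write
\[
 \Hom_\C([H,K],\one)\cong\Nat(K,\widetilde H)\,,\qquad\lambda\mapsto\lambda^\flat .
\]
This is \eqref{eq:serre} for the object $H$, so \eqref{eq:L} yields an isomorphism
$l_a\colon\widetilde{a.H}\to a^\vv.\widetilde H$. The adjunction between $-.a$ and $-.a^\vee$
gives $[H.a,K]\cong[H,K.a^\vee]$, and hence
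\begin{equation}\label{eq:R}
 \Nat(K,\widetilde{H.a})\cong\Hom_\C([H,K.a^\vee],\one)\cong\Nat(K.a^\vee,\widetilde H)
 \cong\Nat(K,\widetilde H.a^\vv)\,.
\end{equation}
This yields an isomorphism $r_a\colon\widetilde{H.a}\to\widetilde H.a^\vv$.

\begin{lem}\label{lem:tilde}
There is an isomorphism $\widetilde H\cong\Se_\N\circ H\circ\Na_\M$, natural in $H$, under
which $l_a$ and $r_a$ are given by the twisted module structures of $\Se_\N$ and $\Na_\M$,
respectively.
\end{lem}

\begin{proof}
All functors involved are right exact, so it suffices to evaluate at projective $q\in\M$.
For $n\in\N$ put $K:=\Hom(q,-)\otimes n\cong\Hom(-,\Na q)^*\otimes n$. The Yoneda lemma,
applied to these two descriptions, gives
\[
 \Nat(K,K')\cong\Hom(n,K'(q))\qquad\text{and}\qquad\Nat(K',K)\cong\Hom(K'(\Na q),n)\,.
\]
The second formula, for $K'=c.H$, shows that $[H,K]\cong\iHom(H\Na q,n)$. Therefore
\[
 \Hom(n,\widetilde H(q))\cong\Hom_\C(\iHom(H\Na q,n),\one)\cong\Hom(n,\Se H\Na q)\,,
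\]
naturally in $n$, $q$ and $H$.

Acting on $K$ from the left amounts to acting on $n$. Thus the isomorphisms \eqref{eq:AB} for
$(H,K)$ become those for $(H\Na q,n)$, and so does the chain \eqref{eq:L}. This is the claim
about $l_a$. Next, the two descriptions of $K$ identify $K.a^\vee$ with
$\Hom(a^\vv.q,-)\otimes n$ and with $\Hom(-,a.\Na q)^*\otimes n$. In the latter description,
$[H.a,K]\cong[H,K.a^\vee]$ is the identity of $\iHom(H(a.\Na q),n)$. In the former, the last
step of \eqref{eq:R} is the identity of $\Hom(n,\widetilde H(a^\vv.q))$. The two descriptions
are related by \eqref{eq:N}, which proves the claim about $r_a$.
\end{proof}

\begin{thm}\label{thm:serre}
The right relative Serre functor of the $\ZC$-module $\RexC$ is
\begin{equation}\label{eq:SF}
 F\longmapsto\Se_\N\circ F\circ\Na_\M\,,
\end{equation}
and its twisted module structure is induced by that of $\Se_\N$.
\end{thm}

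\begin{proof}
Let $F,G\in\RexC$ and $E=[F,G]$. Fix $a\in\C$ and write $x=a^\vee$ and $b=a^\vv$. By
Lemma \ref{lem:tilde}, $\widetilde F$ is the module functor $\Se_\N\circ F\circ\Na_\M$, with
constraint $\psi_b=l_a\circ\widetilde{\phi^F_a}\circ r_a^{-1}$. In view of \eqref{eq:serre}
we must show that $\lambda\colon E\to\one$ is a morphism in $\ZC$ iff
$\eta:=\lambda^\flat\colon G\to\widetilde F$ is a module natural transformation.

The condition $\lambda\otimes x=(x\otimes\lambda)\circ\sigma_x$ is equivalent, by duality, to
the equality of
\[
 \mu_1:=\ev_x\circ(b\otimes\lambda\otimes x)\qquad\text{and}\qquad
 \mu_2:=\lambda\circ(\ev_x\otimes E)\circ(b\otimes\sigma_x)\,.
\]
By \eqref{eq:AB} these are morphisms from $b\otimes E\otimes x\cong[a.F,b.G]$ to $\one$.
The chain \eqref{eq:L} takes $\mu_1$ to $b\otimes\lambda$ and then to $b.\eta$, so that
\[
 \mu_1^\flat=l_a^{-1}\circ(b.\eta)\,.
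\]
For $\mu_2$ we use the isomorphism
$\kappa\colon b\otimes E\otimes x\cong[a.F,b.G]\cong[F.a,b.G]\cong[F,b.G.x]$, whose middle
step is induced by $\phi^F_a$. By \eqref{eq:inv}, $\kappa$ corresponds under \eqref{eq:univ}
to $(b.\eps.x)\circ(b.E.\phi^F_x)^{-1}$. Hence \eqref{eq:sigma} gives
\[
 \mu_2=\lambda\circ[F,\theta]\circ\kappa\qquad\text{with}\qquad
 \theta:=(\ev_x.G)\circ(b.\phi^G_x)\colon\ b.G.x\to G\,.
\]
The chain \eqref{eq:R} takes $\lambda\circ[F,\theta]$ to $\eta\circ\theta$ and then, by
\eqref{eq:inv} again, to $(\eta.b)\circ(\phi^G_b)^{-1}$. Thus
\[
 \mu_2^\flat=\widetilde{\phi^F_a}\circ r_a^{-1}\circ(\eta.b)\circ(\phi^G_b)^{-1}.
\]
It follows that $\mu_1=\mu_2$ iff $(b.\eta)\circ\phi^G_b=\psi_b\circ(\eta.b)$, as required.

Finally, the forgetful functor $\ZC\to\C$ preserves duals, and by Theorem \ref{thm:main} it
takes internal Homs and their evaluations to universal pairs. So for $z=(c,\beta)$ the chain
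\eqref{eq:L} over $\ZC$ is a restriction of the chain that defines $l_c$. The last claim now
follows from Lemma \ref{lem:tilde}.
\end{proof}

\begin{rem}
By \cite[Thm.\,4.26]{FSS} one has $\Se_\N\cong\Na_\N\circ(D.-)$ as twisted module functors,
with $D$ the distinguished invertible object of $\C$. So \eqref{eq:SF} is the functor
$F\mapsto\Na_\N\circ(D.F)\circ\Na_\M$ found in \cite{FS}. Composites of the form
\eqref{eq:SF} also appear in \cite[Sect.\,5.2]{FGJS}.
\end{rem}

\section{Pivotality and Frobenius algebras}\label{sec:piv}

Let $\pi\colon\Id_\C\to(-)^\vv$ be a pivotal structure on $\C$; it induces one on $\ZC$. We use
it to regard Serre and Nakayama functors as ordinary module functors. A \emph{pivotal structure}
on an exact module $\Y$ is an isomorphism $\Id_\Y\to\Se_\Y$ of module functors. If $\Y$ has
one, then each $\iHom(y,y)$ is a symmetric Frobenius algebra \cite[Sect.\,3]{Sh3}.

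\begin{cor}\label{cor:piv}
Let $\N$ have a pivotal structure $\pi^\N$, and let $\nu\colon\Id_\M\to\Na_\M$ be an isomorphism
of module functors. Then $\RexC$ is a pivotal $\ZC$-module. In particular, $\iNat(F,F)$ is a
symmetric Frobenius algebra in $\ZC$ for every $F\in\RexC$.
\end{cor}

\begin{proof}
The two insertions of $\pi$ in the module constraint of $\Se_\N\circ F\circ\Na_\M$ cancel, since
$(\pi_a)^\vv=\pi_{a^\vv}$. Hence the horizontal composite with components
$\pi^\N_{F(\Na m)}\circ F(\nu_m)$ is an isomorphism of module functors from $F$ to
\eqref{eq:SF}, natural in $F$. By the last assertion of Theorem \ref{thm:serre}, its
compatibility with the action of $\ZC$ is the compatibility of $\pi^\N$ with the action of $\C$.
\end{proof}

For pivotal $\M$, an isomorphism $\nu$ exists iff $\Se_\M\circ\Na_\M\cong\Id_\M$ as module
functors. This is unimodularity of $\M$ in the sense of \cite{Ya}, the hypothesis used in
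\cite{JY}.

\begin{rem}
In \cite[Cor.\,38 and 39]{FS} the conclusions of Corollary \ref{cor:piv} are stated for pivotal
$\M$ and $\N$ over a unimodular pivotal category $\C$. These hypotheses do not suffice.
Let $\Bbbk$ have characteristic $p>0$, and let $A$ be the restricted enveloping algebra of the Lie
algebra with basis $h,e$ and relations $[h,e]=e$, $h^{[p]}=h$, $e^{[p]}=0$. As
$\mathrm{tr}(\mathrm{ad}\,h)\neq0$, the Hopf algebra $A$ is not unimodular \cite{LS}. Its dual
$A^*$ is commutative, so $\C=A^*$-mod is unimodular.

Let $\M=\N=\mathrm{vect}$, with $\C$ acting through the fiber functor. We may take $\Se_\M$ to
be the identity functor. Its twisted module structure is then a monoidal natural isomorphism
$x\to x^\vv$ of underlying vector spaces. This is the canonical isomorphism composed with the
action of an element of $A^*$, and it is $A^*$-linear because $A^*$ is commutative and its
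antipode is involutive. It is thus a pivotal structure on $\C$, for which $\M$ is pivotal by
construction. On the other hand, $\Rex_\C(\M,\M)$ is $A$-mod, up to reversing the tensor product,
and so it is not unimodular. By \cite[Thm.\,A]{Ya}, for an indecomposable exact $\M$ the algebra
$\iNat(\Id_\M,\Id_\M)$ is Frobenius in $\ZC$ iff $\Rex_\C(\M,\M)$ is unimodular. In this
example it is therefore not Frobenius.
\end{rem}

\end{document}
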